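\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hb}{\overline{H}}

\newtheorem{problem}{Problem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Assumption}{A}

\begin{document}

\title{A short existence proof for singular mean-field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Cirant, Gomes, Pimentel, and
S\'anchez-Morgado on smooth solutions of mean-field games with the coupling
$-m^{-\alpha}$. The stationary and the time-dependent results are both obtained
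under the original assumptions and for the whole original range of exponents.
Both follow from one criterion: it is enough to bound the drift in $L^q$, with $q$
larger than the elliptic or parabolic dimension. The criterion comes from
Duhamel's formula, applied to $\log m$, $m$, and $Du$. In the time-dependent
case, the energy identity already bounds the drift. In the stationary case,
three more test functions in the Fokker-Planck equation suffice.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two second-order mean-field games (MFGs) on the torus
$\Tt^d=\Rr^d/\mathbb{Z}^d$ whose coupling is singular at zero density. In both,
a smooth Hamiltonian $H:\Tt^d\times\Rr^d\to\Rr$ and an exponent $\alpha>0$ are
given.

\begin{problem}[Stationary]\label{Psta}
Find $\Hb\in\Rr$ and $u,m\in C^\infty(\Tt^d)$, with $m>0$, such that
\[
\begin{cases}
-\Delta u+H(x,Du)=\Hb-m^{-\alpha},\\
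-\Delta m-\div(D_pH(x,Du)\,m)=0,
\end{cases}
\qquad \int_{\Tt^d}m=1,\quad\int_{\Tt^d}u=0.
\]
\end{problem}

The last condition only fixes the additive constant in $u$.

\begin{problem}[Time-dependent]\label{Ptd}
Let $T>0$ and $u^T,m^0\in C^\infty(\Tt^d)$, with $m^0>0$. Find
$u,m\in C^\infty(\Tt^d\times[0,T])$, with $m>0$, such that
\[
\begin{cases}
-u_t-\Delta u+H(x,Du)=-m^{-\alpha},\\
m_t-\Delta m-\div(D_pH(x,Du)\,m)=0,
\end{cases}
\qquad u(\cdot,T)=u^T,\quad m(\cdot,0)=m^0.
\]
\end{problem}

In the underlying game, $u$ is the value function of an agent who controls the
drift of a diffusion and collects the reward $m^{-\alpha}$, which is large where
there are few other agents. The optimal drift is $-D_pH(x,Du)$, and $m$ is the
density of a population that follows it.

We study both problems through one auxiliary system, which keeps the singular
coupling and depends on a parameter.

\begin{problem}[Auxiliary]\label{Paux}
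For $0<\sigma\le1$, find a smooth solution, with $m>0$, of
\begin{equation}\label{aux}
\begin{cases}
-u_t-\Delta u+\sigma\bigl(H(x,Du)+m^{-\alpha}-\Hb\bigr)=0,\\
m_t-\Delta m-\div(\sigma D_pH(x,Du)\,m)=0.
\end{cases}
\end{equation}
In the stationary case, $u$ and $m$ do not depend on $t$, the constant $\Hb$ is
unknown, $\int m=1$, and $\int u=0$. In the time-dependent case, $\Hb=0$,
$u(\cdot,T)=\sigma u^T$, and $m(\cdot,0)=m^0$.
\end{problem}

The basic energy identity for MFGs and the proof of uniqueness by monotonicity
are due to Lasry and Lions \cite{LL}. Smooth solutions for the coupling $\log m$,
which is also unbounded from below, were constructed in \cite{PV} for stationary
games and in \cite{GP} for time-dependent ones. Problems \ref{Psta} and \ref{Ptd}
were solved by Cirant, Gomes, Pimentel, and S\'anchez-Morgado \cite{CGPS}. The two
theorems below are theirs, and we know of no other proof in the literature.
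Later, maximal regularity for viscous Hamilton-Jacobi equations
\cite{CG1,CG2} became a main tool for MFGs with local couplings; see
\cite{G,K} for recent developments. We do not need that theory.

For Hamiltonians that grow like $|p|^\gamma$, small values of $\gamma$ are known
to be favorable. The stationary threshold $d/(d-1)$ appears, for instance, in
\cite{MS}. The role of the time-dependent threshold $(d+2)/(d+1)$ is pointed out in
\cite{CG2}, where the observation is attributed to P.-L. Lions.

The hypotheses, listed in Section \ref{sec:ass}, are those of \cite{CGPS}. The
model Hamiltonian is $a(x)(1+|p|^2)^{\gamma/2}+V(x)$, with $a>0$ and $V$ smooth.
The first result is \cite[Theorem 1.1]{CGPS}.

\begin{teo}[Stationary case]\label{thm:sta}
Under Assumptions A\ref{A1}--A\ref{A3} and A\ref{A5}, Problem \ref{Psta} has
exactly one solution.
\end{teo}

The original proof regularizes the coupling and excludes small values of $m$ by a
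blow-up argument, which rests on local Bernstein estimates and on Harnack's
inequality. We argue directly on the drift $b=\sigma D_pH(x,Du)$. The function
$v=-\log m$ satisfies
\[
v_t-\Delta v\le\tfrac14|b|^2-\div b,
\]
and $v$ does not appear on the right-hand side. Hence, an $L^q$ bound for $b$
gives a lower bound for $m$ by one application of Duhamel's formula. This leads to
the existence criterion of Section \ref{sec:common}. In Section \ref{sec:sta}, we
verify the criterion by testing the Fokker-Planck equation with three functions and
applying the inequalities of Sobolev and H\"older.

The second result is \cite[Theorem 1.2]{CGPS}.

\begin{teo}[Time-dependent case]\label{thm:td}
Under Assumptions A\ref{A1}, A\ref{A2}, and A\ref{A4}, Problem \ref{Ptd} has
exactly one solution.
\end{teo}

The original proof uses the existence theory for regularized MFGs, an iteration on
the Lebesgue norms of $1/m$, the nonlinear adjoint method, and a passage to the
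limit. We use none of these. The energy identity verifies our criterion at once;
see Section \ref{sec:td}.

Besides standard inequalities, the only results that we quote are heat kernel
bounds, the classical theory of linear equations with H\"older coefficients, and
the Leray-Schauder theorem. They are stated where they are used.

\section{Main assumptions}\label{sec:ass}

We write $\langle p\rangle=(1+|p|^2)^{1/2}$ and number the assumptions as in
\cite{CGPS}. The first two describe the growth of the Hamiltonian and of the
Lagrangian. In them, $C_0$ is a positive constant.

\begin{Assumption}\label{A1}
The function $H$ is smooth, nonnegative, and strictly convex in $p$. For some
$\gamma>1$,
\[
\frac{|p|^\gamma}{C_0}-C_0\le H\le C_0\langle p\rangle^\gamma,\qquad
|D_pH|\le C_0\langle p\rangle^{\gamma-1},\qquad
|D_xH|\le C_0(1+H).
\]
\end{Assumption}

\begin{Assumption}\label{A2}
We have $D_pH\cdot p-H\ge H/C_0-C_0$.
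\end{Assumption}

Requiring $\gamma>1$ is no restriction, because A\ref{A2} forces $H$ to grow
superlinearly along any ray on which it is unbounded. We set
$\gamma'=\gamma/(\gamma-1)$. The third assumption is used once, in
Lemma \ref{lem:second}.

\begin{Assumption}\label{A3}
For each $\delta\in(0,1)$, there is $C_\delta>0$ such that all symmetric matrices
$M$ satisfy
\[
\tr(D^2_{xp}H\,M)\le\delta\tr(D^2_{pp}H\,M^2)+C_\delta H.
\]
\end{Assumption}

The last two assumptions restrict the exponents, in the time-dependent and in the
stationary case, respectively.

\begin{Assumption}\label{A4}
We have $1<\gamma<\frac{d+2}{d+1}$; that is, $\gamma'>d+2$.
\end{Assumption}

\begin{Assumption}\label{A5}
One of the following holds, where a fraction with zero denominator is read as
$+\infty$:
\begin{enumerate}
\item $\gamma<\frac d{d-1}$;
\item $d=2$, $\gamma\ge2$, and $\alpha>1$;
\item $d\ge3$, $\frac d{d-1}\le\gamma<\frac{d-2}{d-3}$, and
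$\alpha>\max\bigl(\frac{\gamma}{\gamma(3-d)+d-2},1\bigr)$.
\end{enumerate}
\end{Assumption}

The first alternative means that $\gamma'>d$. Since
$\gamma(3-d)+d-2=(\gamma-1)(\gamma'+2-d)$, each of the other two implies
\begin{equation}\label{range}
d\ge2,\qquad\alpha>1,\qquad(\alpha-1)(\gamma'+2-d)>d-2.
\end{equation}

\section{Estimates for both problems}\label{sec:common}

Throughout this section, A\ref{A1} and A\ref{A2} hold, and $(u,\Hb,m)$ is a
solution of Problem \ref{Paux}. We set
\[
(Q,N)=
\begin{cases}
(\Tt^d,\,d)&\text{in the stationary case},\\
(\Tt^d\times[0,T],\,d+2)&\text{in the time-dependent case}.
\end{cases}
\]
In the stationary case, we also set $T=1$ and regard functions on $\Tt^d$ as
constant in $t\in[0,1]$. Integrals with no domain are over $Q$, and $\|\cdot\|_q$
is the norm of $L^q(Q)$. Constants $C$ depend on the data and on fixed exponents,
but never on $\sigma$ or on the solution. We abbreviate
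\[
f=m^{-\alpha},\qquad w=\langle Du\rangle,\qquad b=\sigma D_pH(x,Du),\qquad
B=\sigma w^{\gamma-1}.
\]
The Hamiltonian and its derivatives are evaluated at $(x,Du)$ unless other
arguments are shown. By A\ref{A1},
\[
|b|\le CB,\qquad 0\le\sigma H\le CBw,\qquad w^\gamma\le C(1+H).
\]

\subsection{Elementary estimates}

We begin with the Lasry-Lions energy estimate. In the present setting, it
corresponds to \cite[Lemma 3.1 and Propositions 4.1--4.3]{CGPS}, from which we take
the comparison with the heat flow. Let $P_t=e^{t\Delta}$ be the heat semigroup on
$\Tt^d$.

\begin{Lemma}[First-order estimates]\label{lem:first}
We have
\[
|\Hb|+\int(1+m)(w^\gamma+f)\le C.
\]
In particular, $\|B\|_{\gamma'}\le C$.
\end{Lemma}

\begin{proof}
Let $\mu=1$ in the stationary case and $\mu=P_tm^0\ge\min m^0$ in the
time-dependent case. Then, $m$ and $\mu$ have the same constant mass, and
$(\partial_t-\Delta)(m-\mu)=\div(bm)$. Multiply the first equation in \eqref{aux}
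by $(m-\mu)/\sigma$ and integrate by parts. The result is
\[
\int\mu(H+f)+\int m(D_pH\cdot Du-H)
=\int mf+\int_{\Tt^d}u^T(\mu-m)(\cdot,T)\,dx.
\]
The last term is bounded, and it is absent in the stationary case. Let
$\eta=\frac12\min\mu$. Considering $m\le\eta$ and $m>\eta$ separately, we see that
\[
mf\le\eta f+\eta^{-\alpha}m.
\]
We absorb $\eta\int f$ in the left-hand side and use A\ref{A2}. This bounds the
integrals of $H$, $f$, and $mH$, and hence those of $mf$, $w^\gamma$, and
$mw^\gamma$. Finally, $\Hb=\int(H+f)$ in the stationary case, and
$B^{\gamma'}\le w^\gamma$.
\end{proof}

Next, we recall the Gaussian bounds: for $0<t\le T$ and $1\le q\le\infty$,
\begin{equation}\label{gauss}
|P_tg|+t^{1/2}|DP_tg|\le Ct^{-\frac d{2q}}\|g\|_{L^q(\Tt^d)}.
\end{equation}
Suppose that
\begin{equation}\label{q}
\max(N,2)<q<\infty,
\end{equation}
and let $\kappa=\frac12(1-N/q)>0$. Then, for $g\in L^q(Q)$ and $0<t\le T$,
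\begin{equation}\label{pot}
\int_0^t|DP_{t-s}g(s)|\,ds\le Ct^\kappa\|g\|_q,\qquad
\int_0^tP_{t-s}|g(s)|^2\,ds\le Ct^{2\kappa}\|g\|_q^2.
\end{equation}
Indeed, by \eqref{gauss}, the two integrands are at most
\[
C(t-s)^{-\frac12-\frac d{2q}}\|g(s)\|_{L^q(\Tt^d)}
\quad\text{and}\quad
C(t-s)^{-\frac dq}\|g(s)\|^2_{L^q(\Tt^d)}.
\]
We integrate these directly in the stationary case, and with H\"older's inequality
in the time-dependent case.

\subsection{Bounds for the Fokker-Planck equation}

For drifts in $L^q$ with $q>N$, two-sided bounds for $m$ are a known consequence of
Harnack's inequality \cite{S,AS}, and passing to $\log m$ is a classical device in
that theory \cite{M}. Because our principal part is the Laplacian, there is a
direct proof. It also gives the logarithmic dependence on the drift that we need in
Section \ref{sec:sta}.

\begin{Lemma}\label{lem:m}
Let $q$ satisfy \eqref{q}. Then,
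\[
\|\log m\|_\infty\le
\begin{cases}
C\log(2+\|B\|_q)&\text{in the stationary case},\\
C(2+\|B\|_q)^{1/\kappa}&\text{in the time-dependent case}.
\end{cases}
\]
\end{Lemma}

\begin{proof}
The function $v=-\log m$ satisfies
\[
v_t-\Delta v=-|Dv|^2+b\cdot Dv-\div b\le\tfrac14|b|^2-\div b.
\]
Since $P_t$ preserves order, Duhamel's formula gives
\begin{align}
v(t)&\le P_tv(0)+\int_0^tP_{t-s}\bigl(\tfrac14|b|^2-\div b\bigr)(s)\,ds,\notag\\
m(t)&=P_tm(0)+\int_0^t\div P_{t-s}(bm)(s)\,ds.\label{duhm}
\end{align}
Let $\tau=c\,(2+\|B\|_q)^{-1/\kappa}$, so that $\tau^\kappa\|b\|_q\le Cc^\kappa$.
If the constant $c\in(0,T]$ is small enough, \eqref{pot} shows that
\begin{equation}\label{step}
v(t)\le P_tv(0)+1,\qquad
m(t)\le P_tm(0)+\frac12\max_{\Tt^d\times[0,\tau]}m
\qquad(0\le t\le\tau).
\end{equation}

In the stationary case, take $t=\tau$ in \eqref{step}. By Jensen's inequality,
\[
f=e^{\alpha v}\le e^\alpha e^{\alpha P_\tau v}\le e^\alpha P_\tau f,
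\qquad\text{and also}\qquad
\max m\le2\max P_\tau m.
\]
Both $f$ and $m$ are bounded in $L^1$, by Lemma \ref{lem:first} and the
normalization. Thus, \eqref{gauss} gives $m^{-\alpha}+m\le C\tau^{-d/2}$, and we
take logarithms.

In the time-dependent case, \eqref{step} holds equally from any initial time.
Hence, over a time interval of length at most $\tau$, the spatial maximum of $v$
increases by at most $1$, and that of $m$ at most doubles. Therefore,
$\|\log m\|_\infty\le\max|\log m^0|+1+T/\tau$.
\end{proof}

\subsection{Bounds for the Hamilton-Jacobi equation}

Once $B$ is controlled, the inequality $\sigma H\le CBw$ lets us treat the
Hamiltonian as a linear term. We absorb it by interpolation, in the manner of
\cite{AC}.

\begin{Lemma}\label{lem:u}
Let $q$ satisfy \eqref{q}. If $\|B\|_q\le R$, then $\|Du\|_\infty\le C_R$.
\end{Lemma}

\begin{proof}
Duhamel's formula, backward in time, reads
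\begin{equation}\label{duhu}
Du(t)=P_{T-t}Du(T)-\sigma\int_t^TDP_{s-t}(H+f)(s)\,ds.
\end{equation}
In the time-dependent case, the first term is bounded by $\max|Du^T|$. In the
stationary case, we take $t=0$, and that term is bounded by $C\|Du\|_1\le C$.
Moreover, $f\le C_R$ by Lemma \ref{lem:m}. Fix $r$ with $\max(N,2)<r<q$, and let
$\theta=\frac1r-\frac1q\in(0,1)$. By \eqref{pot} with the exponent $r$ and
H\"older's inequality,
\[
\|w\|_\infty\le C_R+C\|Bw\|_r
\le C_R+C\|B\|_q\,\|w\|_1^{\theta}\,\|w\|_\infty^{1-\theta}.
\]
Since $\|w\|_1\le C$ by Lemma \ref{lem:first}, this bounds $\|w\|_\infty$.
\end{proof}

\subsection{An existence criterion}

For a non-integer $\nu>0$, let $\Cc^\nu$ be the H\"older space $C^\nu(Q)$ in the
stationary case and the parabolic H\"older space $C^{\nu,\nu/2}(Q)$ in the
time-dependent case. We use the following linear facts, with the side conditions of
Problem \ref{Paux}. See \cite[Chapter 6]{GT}, \cite[Chapter IV]{LSU}, and, for the
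stationary density, \cite[Chapter II]{B}.

\begin{itemize}
\item[(L1)] For any vector field $a\in\Cc^{\nu+1}$, the equation
$m_t-\Delta m-\div(am)=0$ has a unique solution $m\in\Cc^{\nu+2}$. It is positive
and depends continuously on $a$.
\item[(L2)] For any $g\in\Cc^\nu$, with zero mean in the stationary case, the
equation $-u_t-\Delta u=g$ has a unique solution $u\in\Cc^{\nu+2}$. The linear map
$(g,\sigma)\mapsto u$ is bounded.
\item[(L3)] For bounded $g$, the norm of $\int_0^tDP_{t-s}g(s)\,ds$ in
$C^{1/2,1/4}(\Tt^d\times[0,T])$ is at most $C\|g\|_\infty$.
\end{itemize}

We also use the Leray-Schauder theorem \cite[Theorem 11.6]{GT}. Let $X$ be a Banach
space, and let $\Ff:X\times[0,1]\to X$ be continuous and compact, with
$\Ff(\cdot,0)=0$. If the fixed points of the maps $\Ff(\cdot,\sigma)$,
$0\le\sigma\le1$, form a bounded set, then $\Ff(\cdot,1)$ has a fixed point.

\begin{Proposition}\label{prop:crit}
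Consider either the stationary or the time-dependent case. Suppose that there are
$q$ satisfying \eqref{q} and $R>0$ such that $\|B\|_q\le R$ for every
$\sigma\in(0,1]$ and every solution of Problem \ref{Paux}. Then, Problem
\ref{Psta} or Problem \ref{Ptd}, respectively, has exactly one solution.
\end{Proposition}

\begin{proof}
{\bf Existence.} Let $\nu>2$ be a non-integer, $\phi\in\Cc^\nu$, and
$\sigma\in[0,1]$. Let $m$ be given by (L1) with $a=\sigma D_pH(x,D\phi)$. Then,
let $\Ff(\phi,\sigma)=u$ be given by (L2) with
\[
g=-\sigma\bigl(H(x,D\phi)+m^{-\alpha}-\Hb\bigr),
\]
where $\Hb=\int(H(x,D\phi)+m^{-\alpha})$ in the stationary case and $\Hb=0$
otherwise. We have $\Ff(\cdot,0)=0$, and $\Ff$ is continuous from
$\Cc^\nu\times[0,1]$ to $\Cc^{\nu+1}$. Since $X=\Cc^{5/2}$ embeds compactly in
$\Cc^{9/4}$, the map $\Ff:X\times[0,1]\to X$ is continuous and compact.

Because $\Ff$ gains one derivative, its fixed points are smooth. For $\sigma>0$,
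they solve Problem \ref{Paux}. Lemmas \ref{lem:first}--\ref{lem:u} then bound
$\Hb$, $m$, $1/m$, and $Du$ uniformly. By \eqref{duhm}, \eqref{duhu}, and (L3), $m$
and $Du$ are bounded in $\Cc^{1/2}$. Hence, so is $g$, and (L2) bounds $u$ in $X$.
The Leray-Schauder theorem provides a solution for $\sigma=1$.

{\bf Uniqueness.} We follow \cite{LL}. Given two solutions with $\sigma=1$, set
\[
E_{ij}=H(x,Du_j)-H(x,Du_i)-D_pH(x,Du_i)\cdot(Du_j-Du_i).
\]
Multiply the difference of the Hamilton-Jacobi equations by $m_1-m_2$, integrate by
parts, and use the Fokker-Planck equations. This gives
\[
\int\Bigl[m_1E_{12}+m_2E_{21}+(m_1-m_2)(m_2^{-\alpha}-m_1^{-\alpha})\Bigr]=0.
\]
All three terms are nonnegative. Thus, $m_1=m_2$ and, by strict convexity,
$Du_1=Du_2$. The Hamilton-Jacobi equations now give $\Hb_1=\Hb_2$ and
$(u_1-u_2)_t=0$. The side conditions yield $u_1=u_2$.
\end{proof}

\section{The stationary case}\label{sec:sta}

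When $\gamma'\le d$, Lemma \ref{lem:first} does not give enough integrability for
$B$. We gain two powers of $B$, at the price of a weight $m$ and a logarithmic
factor. Then, we remove both.

\subsection{Second-order estimates}

The next proof has three steps, each a variant of a known computation. The first is
the second-order estimate \cite[Lemma 3.2]{CGPS}, except that we do not
differentiate $D_xH$. The second is an integral Bernstein identity
\cite{L,C,PV}, taken against $m$ so that the drift term disappears, as in
\cite{E}. The third is a weighted form of the bound for $D\log m$ in \cite{BR}.

\begin{Lemma}[Second-order estimates]\label{lem:second}
Assume A\ref{A1}--A\ref{A3}. Let $(u,\Hb,m)$ be a stationary solution of Problem
\ref{Paux}, and set $\ell=1+\|\log m\|_\infty$. Then,
\[
\int m^{-\alpha-1}|Dm|^2+\int mB^{\gamma'+2}\le C\ell^2.
\]
\end{Lemma}

\begin{proof}
Write $\xi=D\log m$ and $\Ll=-\Delta+b\cdot D$. The Fokker-Planck equation says
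that
\begin{equation}\label{test}
\int m\,\Ll\varphi=\int m(\xi+b)\cdot D\varphi=0
\qquad\text{for all }\varphi\in C^\infty(\Tt^d).
\end{equation}
Differentiating the Hamilton-Jacobi equation, we get, componentwise,
\begin{equation}\label{diff}
\Ll Du=\sigma(\alpha f\xi-D_xH).
\end{equation}
We bound each of the following integrals by another one:
\[
I=\int mf|\xi|^2,\qquad J=\int mw^{\gamma-2}(1+|D^2u|)^2,\qquad
K=\int mw^\gamma|\xi|^2.
\]
We repeatedly use the Cauchy-Schwarz inequality, the bound $|D_xH|\le Cw^\gamma$,
and the estimate $\int mw^\gamma\le C$ of Lemma \ref{lem:first}. Since
$\sigma(H+f)=\Delta u+\sigma\Hb$, we have $\sigma(w^\gamma+f)\le C(1+|D^2u|)$.
Hence,
\begin{equation}\label{coer}
\int mB^2(w^\gamma+f)
=\int mw^{\gamma-2}\cdot\sigma w^\gamma\cdot\sigma(w^\gamma+f)\le CJ.
\end{equation}

{\bf Step 1.} Take $\varphi=\Delta u$ in \eqref{test}. By the chain rule,
\[
\div(\Ll Du)=\Ll\Delta u+\sigma\tr(D^2_{xp}H\,D^2u)
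+\sigma\tr\bigl(D^2_{pp}H\,(D^2u)^2\bigr).
\]
Multiply by $m/\sigma$, integrate the left-hand side by parts, and use
\eqref{diff}. We obtain
\[
\alpha I=\int m\Bigl[\xi\cdot D_xH-\tr(D^2_{xp}H\,D^2u)
-\tr\bigl(D^2_{pp}H\,(D^2u)^2\bigr)\Bigr].
\]
Convexity and A\ref{A3}, with $M=-D^2u$, now give
\begin{equation}\label{I}
I\le C\int mw^\gamma(1+|\xi|)\le C(1+K^{1/2}).
\end{equation}

{\bf Step 2.} Take $\varphi=w^\gamma=\Phi(Du)$, where
$\Phi(p)=\langle p\rangle^\gamma$. Then,
\[
\Ll\varphi=D\Phi(Du)\cdot\Ll Du-\tr\bigl(D^2\Phi(Du)\,(D^2u)^2\bigr).
\]
Moreover, $|D\Phi|\le\gamma\langle p\rangle^{\gamma-1}$ and
$D^2\Phi\ge\gamma\min(1,\gamma-1)\langle p\rangle^{\gamma-2}\,\mathrm{Id}$.
Therefore, \eqref{test}, \eqref{diff}, and \eqref{coer} yield
\[
J\le C+C\int mB\,(f|\xi|+w^\gamma)\le C+CJ^{1/2}(I^{1/2}+1).
\]
Thus,
\begin{equation}\label{J}
J\le C(1+I).
\end{equation}

{\bf Step 3.} Take $\varphi=w^\gamma\log m$. Then, \eqref{test} becomes
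\[
K=-\int mw^\gamma\,b\cdot\xi-\int m\log m\;(\xi+b)\cdot D(w^\gamma).
\]
We have $\int mw^\gamma|b|^2\le CJ$ by \eqref{coer}. Also,
$\int mw^{-\gamma}|D(w^\gamma)|^2\le CJ$, because $|Dw|\le|D^2u|$. It follows that
$K\le C\ell\,(K^{1/2}J^{1/2}+J)$, and so
\begin{equation}\label{K}
K\le C\ell^2J.
\end{equation}

Together, \eqref{I}, \eqref{J}, and \eqref{K} give $1+I\le C\ell(1+I)^{1/2}$.
Hence, $I+J\le C\ell^2$. Since $B^{\gamma'+2}\le B^2w^\gamma$, the lemma follows
from \eqref{coer}.
\end{proof}

\begin{Remark}
The proof of \cite[Lemma 3.2]{CGPS} controls $\int m|D^2_{xx}H|$ by the first-order
estimates. This calls for a bound such as $|D^2_{xx}H|\le C(1+H)$, which holds for
the model Hamiltonian but is not among A\ref{A1}--A\ref{A3}. Step 3 is what lets us
prove the theorem as stated, without that bound.
\end{Remark}

\subsection{Proof of Theorem \ref{thm:sta}}

\begin{proof}[Proof of Theorem \ref{thm:sta}]
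We verify the hypothesis of Proposition \ref{prop:crit}. If $d=1$, Lemma
\ref{lem:first} bounds $u''=\sigma(H+f-\Hb)$ in $L^1$. Then, $u'$ and $B$ are
bounded, and any $q>2$ works. If $\gamma'>d\ge2$, Lemma \ref{lem:first} allows us
to take $q=\gamma'$.

In the remaining cases, \eqref{range} holds. Set $\beta=(\alpha-1)d/(d-2)$ if
$d\ge3$, and fix any $\beta>2/\gamma'$ if $d=2$. In both cases,
$\beta(\gamma'+2-d)>d$; that is,
\[
q:=\frac{(\gamma'+2)\beta}{\beta+1}>d.
\]
Let $z=m^{(1-\alpha)/2}$. Since $z^2=mf$, Lemmas \ref{lem:first} and
\ref{lem:second} give $\|z\|_{W^{1,2}(\Tt^d)}\le C\ell$. By Sobolev's inequality,
\[
\int m^{-\beta}=\int z^{2\beta/(\alpha-1)}\le C\ell^{2\beta/(\alpha-1)}.
\]
Now, we apply H\"older's inequality, Lemma \ref{lem:second}, and Lemma
\ref{lem:m}. For an exponent $k$ that depends only on $\alpha$ and $\beta$,
\[
\|B\|_q^q\le\Bigl(\int mB^{\gamma'+2}\Bigr)^{\frac\beta{\beta+1}}
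\Bigl(\int m^{-\beta}\Bigr)^{\frac1{\beta+1}}
\le C\ell^k\le C\bigl(\log(2+\|B\|_q)\bigr)^k.
\]
The norm $\|B\|_q$ is finite because the solution is smooth. Hence,
$\|B\|_q\le C$, and Proposition \ref{prop:crit} applies.
\end{proof}

\section{Time-dependent problem}\label{sec:td}

This case needs no estimates beyond those of Section \ref{sec:common}.

\begin{proof}[Proof of Theorem \ref{thm:td}]
By Lemma \ref{lem:first}, $\|B\|_{\gamma'}\le C$. By A\ref{A4}, $\gamma'>d+2=N$.
Thus, Proposition \ref{prop:crit} applies with $q=\gamma'$.
\end{proof}

\begin{Remark}
The bound for $D_xH$ in A\ref{A1} is used only in Lemma \ref{lem:second}. Hence,
Theorem \ref{thm:td} holds without it. When $\gamma<d/(d-1)$, Theorem
\ref{thm:sta} needs neither that bound nor A\ref{A3}.
\end{Remark}

\end{document}
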